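\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathabx}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\Delta}
\newcommand{\pSt}{\overline{\Delta}}
\newcommand{\Cs}{\nabla}
\newcommand{\pCs}{\overline{\nabla}}

\begin{document}

\title[On the characteristic modules of properly stratified algebras]{On the characteristic modules of properly stratified Gorenstein algebras}
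\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cruz and Marczinzik that the Gorenstein
algebras among the properly stratified algebras are those whose characteristic
tilting and cotilting modules agree. The two modules are compared directly, one
summand at a time. The comparison is valid over any finite dimensional algebra
and uses only highest composition factors and the nilpotence of the radical of
a local algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Schur algebras and blocks of category $\mathcal{O}$ are guiding examples of
quasi-hereditary algebras. A basic tool for studying such algebras is Ringel's
characteristic module \cite{Rin}, which is both tilting and cotilting.

Over a properly stratified algebra in the sense of Dlab \cite{Dl}, this module
is replaced by two: the characteristic tilting module $T$ and the
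characteristic cotilting module $C$, see \cite{AHLU}. When they agree, the
Ringel dual is again properly stratified \cite[Theorem 5]{FM}, and in the
presence of a simple preserving duality the finitistic dimension is $2\pd T$
\cite{MO}. Cruz and Marczinzik determined when this happens
\cite[Theorem 2.2]{CM}. The purpose of this note is to simplify the proof of
their result.

\begin{theorem*}[\ref{main}]
For a properly stratified algebra $A$, these conditions are equivalent:
\textup{(1)} $A$ is Gorenstein; \textup{(2)} $T\cong C$; \textup{(3)} the
modules with a finite $\add T$-resolution are exactly the modules with a
costandard filtration.
\end{theorem*}

The proof of (1)$\Rightarrow$(2) in \cite{CM} first filters each standard
module $\St(i)$ by copies of the proper standard module $\pSt(i)$, and then
follows a non-zero $\Ext$-group along this filtration. The implications
starting from (3) are proved separately. They use the finiteness of the
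finitistic dimension of stratified algebras, a Gorenstein criterion of
Auslander and Reiten, and the correspondence between cotilting modules and
cotorsion pairs.

Here all of these steps are dropped, and only the basic properties of $T$ and
$C$ from \cite{AHLU} are retained. Both (1)$\Rightarrow$(2) and
(3)$\Rightarrow$(2) come from the following statement, and their converses are
immediate. Call a sum $X(1)\oplus\dots\oplus X(n)$ of indecomposable modules
\emph{triangular} if the highest composition factor of $X(i)$ is the $i$-th
simple module.

\begin{proposition*}[\ref{key}]
Let $T$ and $C$ be triangular modules over any algebra with an ordering of its
simple modules. If $C$ has no self-extensions and each $C(i)$ has a finite
$\add T$-resolution, then $T\cong C$.
\end{proposition*}

The theorem was extended to finite fully stratified categories by Brundan and
Stroppel \cite{BS}, and Chen, Cruz and Koenig \cite{CCK} used recollements to
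show that standardly stratified Gorenstein algebras are properly stratified.
The work closest to our approach is that of Tsukamoto \cite{Ts}, from which we
take the word triangular. She proves that every triangular tilting module is a
characteristic tilting module. This implies the proposition when $T$ and $C$
are both tilting, and so gives another route to (1)$\Rightarrow$(2). Her
theorem rebuilds the whole stratification from the tilting module. The direct
comparison below needs no such construction and does not use her results.

Two older ideas also lie behind the proposition. One is that a non-faithful
almost complete tilting module has at most one complement, see \cite{CHU}. The
other is the classical socle argument showing that local algebras have
finitistic dimension zero. The latter fact is applied to a finite
$\add T$-resolution of an injective module in the proof of
\cite[Theorem 2.5]{CM}, credited there to Mazorchuk, to show that the algebras
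$\End_A(\St(i))$ are Frobenius. Our observation is that the socle argument,
applied to a resolution of $C(i)$, already identifies $C(i)$ with $T(i)$.

\section{Preliminaries}

Throughout, $A$ is a basic finite dimensional algebra over an arbitrary field
$K$, and $e_1,\dots,e_n$ is a complete set of primitive orthogonal idempotents,
taken in this order. Modules are finite dimensional right modules, and
$D=\Hom_K(-,K)$. The top $S(i)$ of $e_iA$ is a composition factor of $M$
precisely when $Me_i\neq0$, and the functor $M\mapsto Me_i$ is exact.

We write $\add X$ for the summands of finite direct sums of copies of $X$. The
modules with a finite resolution by $\add X$ form the class $\widehat{\add X}$,
and those with a finite coresolution form $\widecheck{\add X}$. Finally,
$X^\perp$ consists of the modules $M$ with $\Ext^k_A(X,M)=0$ for all $k>0$.

\subsection{Gorenstein algebras and tilting modules}

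The algebra $A$ is \emph{Gorenstein} if the right modules $A$ and $DA$ satisfy
$\id A<\infty$ and $\pd DA<\infty$. A module $T$ is \emph{tilting} if
$T\in T^\perp$, $\pd T<\infty$ and $A\in\widecheck{\add T}$. A module $C$ is
\emph{cotilting} if $C\in C^\perp$, $\id C<\infty$ and
$DA\in\widehat{\add C}$. We recall a standard fact of tilting theory (compare
\cite[Section 5]{AR}) together with its proof.

\begin{lemma}\label{resolution}
If $T$ is tilting, $M\in T^\perp$ and $\pd M=d<\infty$, then
$M\in\widehat{\add T}$.
\end{lemma}

\begin{proof}
Let $A\to T^0$ begin a finite $\add T$-coresolution. Its cokernel $Z$ has
$\Ext^1_A(Z,M)=0$ by dimension shifting, so every map $A\to M$ factors through
$T^0$. Hence a right $\add T$-approximation of $M$ is surjective. Its kernel
lies in $T^\perp$ by the long exact sequence. Iterating from $M_0=M$ gives exact
sequences $0\to M_{k+1}\to T_k\to M_k\to0$ with $T_k\in\add T$ and
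$M_k\in T^\perp$. Since
$\Ext^1_A(M_d,M_{d+1})\cong\Ext^{d+1}_A(M,M_{d+1})=0$, the module $M_d$ is a
summand of $T_d$.
\end{proof}

\subsection{Properly stratified algebras}

Put $A_i=A/A(e_{i+1}+\dots+e_n)A$. The \emph{standard} and \emph{costandard}
modules are $\St(i)=e_iA_i$ and $\Cs(i)=D(A_ie_i)$. Their largest quotient and
largest submodule, respectively, containing $S(i)$ just once as a composition
factor are denoted by $\pSt(i)$ and $\pCs(i)$. For a family $\Theta$, let
$\F(\Theta)$ be the class of modules filtered by members of $\Theta$. An
extension of $\St(i)$ by $\Cs(j)$ is a module over $A_{\max(i,j)}$, and over
this algebra $\St(i)$ is projective or $\Cs(j)$ is injective. Therefore
\begin{equation}\label{orth}
\Ext^1_A(\F(\St),\F(\Cs))=0 .
\end{equation}

The algebra $A$ is \emph{standardly stratified} if $A\in\F(\St)$. It is
\emph{properly stratified} if $A\in\F(\St)\cap\F(\pSt)$, or equivalently if
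both $A$ and $A^{op}$ are standardly stratified \cite[Theorem 1.1]{AHLU}. In
the latter case the \emph{characteristic tilting module} $T$ and the
\emph{characteristic cotilting module} $C$ are the basic modules with
\[
\add T=\F(\St)\cap\F(\pCs),\qquad \add C=\F(\pSt)\cap\F(\Cs).
\]

\begin{definition}
A module $X=X(1)\oplus\dots\oplus X(n)$ is \emph{triangular} if each $X(i)$ is
indecomposable, $X(i)e_i\neq0$, and $X(i)e_j=0$ for all $j>i$.
\end{definition}

The following background on $T$ and $C$ is all that we import.

\begin{theorem}\label{basic}
Let $A$ be properly stratified.
\begin{enumerate}[label=\upshape(\alph*)]
\item $T$ is a triangular tilting module, and
$T^\perp=\{N\mid\Ext^1_A(\F(\St),N)=0\}$.
\item $C$ is a triangular cotilting module, and $\widehat{\add C}=\F(\Cs)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorems 1.6 and 2.1, Proposition 2.2, Lemma 2.5]{AHLU} and
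\cite[Theorem 3.6]{Rei}. These show, for a standardly stratified algebra, that
$T$ is tilting, that both classes in (a) equal $\F(\pCs)$, and that
$\widecheck{\add T}=\F(\St)$. They also show that the indecomposable summands
$T(1),\dots,T(n)$ of $T$ satisfy $\St(i)\subseteq T(i)$ with $T(i)/\St(i)$
filtered by $\St(1),\dots,\St(i-1)$, so $T$ is triangular. Part (b) follows by
applying $D$ to the same statements for $A^{op}$.
\end{proof}

\section{A comparison of the characteristic modules}

In the next result $A$ need not be stratified, and $T$ and $C$ need not be the
characteristic modules.

\begin{proposition}\label{key}
Let $T$ and $C$ be triangular modules such that $C\in C^\perp$ and
$C(i)\in\widehat{\add T}$ for all $i$. Then $C(i)\cong T(i)$ for all $i$.
\end{proposition}

\begin{proof}
By induction, assume that $C(l)\cong T(l)$ for $l<i$. Choose an exact sequence
\[
0\longrightarrow T_r\xrightarrow{\,d_r\,}\cdots\xrightarrow{\,d_1\,}T_0
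\xrightarrow{\,d_0\,}C(i)\longrightarrow0
\]
of least total dimension in which each $T_k$ is a direct sum of copies of
$T(1),\dots,T(n)$, and put $T_{r+1}=0$. For $k\geq1$, no component of $d_k$
between two such copies is an isomorphism, because otherwise the two copies
could be cancelled.

Let $j$ be the largest index such that $T(j)$ occurs in some $T_k$, and let $s$
be largest such that $T(j)$ occurs in $T_s$. Then $T_{s+1}e_j=0$, so $d_s$ is
injective on $T_se_j$. The non-invertible endomorphisms of $T(j)$ form a
nilpotent ideal, so they all annihilate some vector $0\neq v\in T(j)e_j$. Every
map $T(j)\to T(l)$ with $l<j$ annihilates $v$ too, since $T(l)e_j=0$. Regard
$v$ as an element of $T_se_j$. If $s\geq1$, then all components of $d_s(v)$
vanish, contradicting injectivity. Hence $s=0$. Now
$0\neq d_0(v)\in C(i)e_j$, so $j\leq i$.

Thus $T_1,\dots,T_r$ involve only modules $T(l)$ with $l<i$, and so they lie in
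$\add C$. As $C\in C^\perp$, dimension shifting gives
$\Ext^1_A(C(i),\ker d_0)=0$. Therefore $d_0$ splits, and $C(i)\cong T(l)$ for
some $l$ by the Krull--Schmidt theorem. Triangularity forces $l=i$.
\end{proof}

\begin{theorem}[Cruz--Marczinzik]\label{main}
Let $A$ be properly stratified, and let $T$ and $C$ be its characteristic
tilting and cotilting modules. These conditions are equivalent:
\begin{enumerate}
\item $A$ is Gorenstein.
\item $T\cong C$.
\item $\widehat{\add T}=\F(\Cs)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Then (3) holds by Theorem \ref{basic}(b). Moreover, $T$ has finite
projective and finite injective dimension, and hence so do
$A\in\widecheck{\add T}$ and $DA\in\widehat{\add T}$. This is (1).

For the converses, Proposition \ref{key} and Theorem \ref{basic} reduce (2) to
showing that each $C(i)$ lies in $\widehat{\add T}$. Under (3) this holds
because $C(i)\in\F(\Cs)$. Under (1), the module $C(i)$ has a finite
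coresolution by injective modules, which have finite projective dimension, so
$\pd C(i)<\infty$. Also $C(i)\in\F(\Cs)\subseteq T^\perp$ by \eqref{orth} and
Theorem \ref{basic}(a). So Lemma \ref{resolution} applies.
\end{proof}

\begin{remark}
The proof of (1)$\Rightarrow$(2) uses only $\pd DA<\infty$. Passing to $A^{op}$,
we see that either of the conditions $\pd DA<\infty$ and $\id A<\infty$ makes a
properly stratified algebra Gorenstein. In \cite{CM} this symmetry is an input,
obtained from the finitistic dimension. Here it is a consequence of the proof.
\end{remark}

The final example shows that neither condition on $C$ can be removed from
Proposition \ref{key}.

\begin{example}
If $A$ is local and not selfinjective, then $T=A$ and $C=DA$ are triangular and
$C\in C^\perp$, but $T\not\cong C$. Next, let $A$ be the path algebra of type
$\mathbb{A}_2$, ordered so that $S(1)$ is projective. Then $T=A$ and
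$C=S(1)\oplus S(2)$ are triangular and each $C(i)$ lies in $\widehat{\add T}$,
but again $T\not\cong C$.
\end{example}

\begin{thebibliography}{AHLU00}

\bibitem[AHLU00]{AHLU}
I.~\'Agoston, D.~Happel, E.~Luk\'acs, and L.~Unger.
\newblock Standardly stratified algebras and tilting.
\newblock {\em J. Algebra}, 226(1):144--160, 2000.

\bibitem[AR91]{AR}
M.~Auslander and I.~Reiten.
\newblock Applications of contravariantly finite subcategories.
\newblock {\em Adv. Math.}, 86(1):111--152, 1991.

\bibitem[BS24]{BS}
J.~Brundan and C.~Stroppel.
\newblock Semi-infinite highest weight categories.
\newblock {\em Mem. Amer. Math. Soc.}, 293(1459), 2024. arXiv:1808.08022.

\bibitem[CCK26]{CCK}
Y.~Chen, T.~Cruz, and S.~Koenig.
\newblock Stratified algebras, stratifying recollements and Iwanaga--Gorenstein
algebras.
\newblock Preprint, 2026. arXiv:2611.41394.

\bibitem[CHU94]{CHU}
F.~U. Coelho, D.~Happel, and L.~Unger.
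\newblock Complements to partial tilting modules.
\newblock {\em J. Algebra}, 170(1):184--205, 1994.

\bibitem[CM21]{CM}
T.~Cruz and R.~Marczinzik.
\newblock On properly stratified Gorenstein algebras.
\newblock {\em J. Pure Appl. Algebra}, 225(12), 2021. arXiv:2101.11899.

\bibitem[Dla00]{Dl}
V.~Dlab.
\newblock Properly stratified algebras.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 331(3):191--196, 2000.

\bibitem[FM06]{FM}
A.~Frisk and V.~Mazorchuk.
\newblock Properly stratified algebras and tilting.
\newblock {\em Proc. London Math. Soc. (3)}, 92(1):29--61, 2006.

\bibitem[MO04]{MO}
V.~Mazorchuk and S.~Ovsienko.
\newblock Finitistic dimension of properly stratified algebras.
\newblock {\em Adv. Math.}, 186(1):251--265, 2004.

\bibitem[Rei07]{Rei}
I.~Reiten.
\newblock Tilting theory and homologically finite subcategories with
applications to quasihereditary algebras.
\newblock In {\em Handbook of tilting theory}, volume 332 of {\em London Math.
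Soc. Lecture Note Ser.}, pages 179--214. Cambridge Univ. Press, 2007.

\bibitem[Rin91]{Rin}
C.~M. Ringel.
\newblock The category of modules with good filtrations over a quasi-hereditary
algebra has almost split sequences.
\newblock {\em Math. Z.}, 208(2):209--223, 1991.

\bibitem[Tsu26]{Ts}
M.~Tsukamoto.
\newblock Standardly stratified structures from tilting modules.
\newblock Preprint, 2026. arXiv:2610.39805.

\end{thebibliography}

\end{document}
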